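\documentclass{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\bBibun}{\mathbf{Bibun}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{note}{Note}[section]

\numberwithin{equation}{section}

\begin{document}

\title[Classification of bibundles]{On the classification of bibundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Murray, Roberts and Stevenson that $(H,G)$ bibundles on a paracompact space are classified by maps, up to homotopy over $H/t(G)$, into the base of any bibundle which is contractible over $H$. The proof consists of two applications of one elementary lemma on composing local homotopies. It needs partitions of unity, but neither Dold's section extension theorem nor the homotopy theory of ordinary bundles.
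\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Bibundles are the principal bundles which can be multiplied, and for this reason they are the building blocks of non-abelian gerbes \cite{AshCanJur,Breen}. For a crossed module $t\colon G\to H$, an $(H,G)$ bibundle is a principal $G$ bundle with an equivariant map to $H$. This map descends to a map from the base to $H/t(G)$, the type map, and isomorphic bibundles have equal type maps. Ordinary homotopy classes of maps therefore cannot classify bibundles in general. Murray, Roberts and Stevenson \cite[Theorem 3.11]{MurRobSte} showed that the remedy is to allow only those homotopies which keep the type fixed. If $E\to B$ is a bibundle with $E$ contractible over $H$, and $M$ is paracompact, they proved that pullback gives a bijection
\[
[M,B]_{H/t(G)}\cong \pi_0\bBibun_{(H,G)}(M).
\]

Their proof, the only one of the full statement known to us, has two parts. To see that pullback is well defined, they apply the homotopy theorem for principal $G$ bundles, and then correct the resulting isomorphism by solving a homotopy lifting problem for associated bundles of groups. To see that it is bijective, they use Dold's theory of halos and the section extension property \cite{Dold}, once over $M$ and once over $M\times I$. Noohi's related work on topological stacks \cite{Noohi}, which gives the existence and uniqueness up to homotopy of maps to a classifying space, also relies on Dold's local-to-global theorem.

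We show that all of this can be replaced by a single observation. Locally on $M$, each part of the theorem comes down to an explicit deformation which collapses something: the interval $I$ in the first part, and the fibres of $E\to H$ in the second. These deformations do not have to agree on overlaps. We cut them off and \emph{compose} them, and a composite collapses as soon as one of its factors does. No section has to be extended, and one formula yields both surjectivity and injectivity.

The device of composing cut-off maps is classical. Together with the stacking of sections along $I$, it gives the textbook proof of the homotopy theorem for bundles \cite[Chapters 3 and 4]{Husemoller}, and Warner \cite{Warner} uses composites to glue fibrewise contractions over a finite cover. The fibre product $P\times_H E$ used below is taken from \cite{MurRobSte}. What we add is that the device, applied equivariantly and over $H$, proves the whole classification theorem directly.

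The paper is arranged as follows. Section 2 contains the definitions and the composition lemma. In Section 3 we prove the theorem and recover the two consequences drawn from it in \cite{MurRobSte}, the explicit classifying space $EG\times_G H$ and the compatibility with products. The conclusion records which hypotheses were used.

\section{Bibundles}

All maps are continuous, $I=[0,1]$, paracompact spaces are Hausdorff, and principal bundles are locally trivial with the group acting on the right.

\subsection{$(H,G)$ bibundles}

A \emph{crossed module} $(H,G)$ consists of a homomorphism of topological groups $t\colon G\to H$ and an action $\alpha$ of $H$ on $G$ by automorphisms, such that $t(\alpha(h)(g))=ht(g)h^{-1}$ and $\alpha(t(g))(g')=gg'g^{-1}$. In \cite{MurRobSte} the group $G/\ker(t)$ is identified with the subgroup $t(G)\subset H$, and the projection of $G$ onto it is assumed to have local sections. We keep this standing assumption. Thus there are an open neighbourhood $W$ of $1$ in $H$ and a map
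\begin{equation}
\label{eq:lift}
\ell\colon W\cap t(G)\to G\quad\text{with}\quad t\circ\ell=\id.
\end{equation}

\begin{definition}[\cite{Breen,MurRobSte}]
An $(H,G)$ \emph{bibundle} is a principal $G$ bundle $P\to M$ with a \emph{structure map} $\psi\colon P\to H$ satisfying $\psi(pg)=\psi(p)t(g)$. The induced map $\phi\colon M\to H/t(G)$ is its \emph{type map}. A \emph{morphism} of bibundles, possibly over different bases, is an equivariant map which preserves the structure maps.
\end{definition}

We use the letter $\psi$ for every structure map. A morphism covers a map of bases which preserves the type maps. A morphism covering the identity of $M$ is invertible, as is any such map of principal bundles, and $\pi_0\bBibun_{(H,G)}(M)$ denotes the resulting set of isomorphism classes. For bibundles $P\to M$ and $E\to B$ and a map $f\colon M\to B$, the universal property of the pullback $f^*E=M\times_B E$ shows that
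\begin{equation}
\label{eq:pullback}
P\cong f^*E\iff\text{some morphism $P\to E$ covers $f$.}
\end{equation}

Given a map $Y\to Z$, a homotopy $f^\tau\colon X\to Y$, $\tau\in I$, is \emph{over} $Z$ if its composite with $Y\to Z$ is independent of $\tau$. If $B$ is the base of a bibundle, then $[M,B]_{H/t(G)}$ is the set of all maps $M\to B$ modulo homotopy over $H/t(G)$. A bibundle $E$ is \emph{contractible over $H$} if $\psi\colon E\to H$ has a section $\sigma$ and there is a homotopy $\kappa^\tau\colon E\to E$ over $H$ with
\begin{equation}
\label{eq:contraction}
\kappa^0=\id,\qquad \kappa^1=\sigma\circ\psi.
\end{equation}
No equivariance is required of $\sigma$ or $\kappa^\tau$.

\subsection{Composition of local homotopies}

The following lemma is our only tool for passing from local to global.

\begin{lemma}
\label{lemma:compose}
Let $q\colon Y\to M$ be a map to a paracompact space and $\{U_i\}$ an open cover of $M$. For each $i$ let $c_i^\tau\colon q^{-1}(U_i)\to q^{-1}(U_i)$ be a homotopy over $M$ with $c_i^0=\id$. Then there is a homotopy $C^\tau\colon Y\to Y$ over $M$, with $C^0=\id$, such that on each fibre of $q$
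\begin{enumerate}
\item every $C^\tau$ is a finite composite of maps of the form $c_i^{\tau'}$, and
\item the composite $C^1$ has a factor of the form $c_i^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a partition of unity $\{\rho_i\}$ with locally finite supports $\supp\rho_i\subset U_i$, and put $\lambda_i=\rho_i/\max_j\rho_j$. Define
\[
d_i^\tau(y)=c_i^{\tau\lambda_i(q(y))}(y)\ \text{ if } q(y)\in U_i,
\qquad
d_i^\tau(y)=y\ \text{ if } q(y)\notin\supp\rho_i.
\]
These formulas are given on two open sets covering $Y\times I$ and agree on the overlap, so $d_i^\tau$ is a homotopy over $M$. Order the indices totally and let $C^\tau$ be the composite of all the $d_i^\tau$ in that order. Locally on $M$ all but finitely many factors are the identity for every $\tau$. Hence $C^\tau$ is a well-defined homotopy over $M$ which starts at the identity and satisfies (1). At each point of $M$ some $\lambda_i$ equals $1$, and this gives (2).
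\end{proof}

\section{Classification of bibundles}

\subsection{Homotopy invariance}

We first use Lemma~\ref{lemma:compose} to collapse the interval.

\begin{proposition}
\label{prop:homotopy}
Let $E\to B$ be a bibundle and $M$ a paracompact space. If $f_0,f_1\colon M\to B$ are homotopic over $H/t(G)$, then $f_0^*E\cong f_1^*E$.
\end{proposition}

\begin{proof}
Let $R\to M\times I$ be the pullback of $E$ by the homotopy, so that the type of $R$ at $(x,r)$ is independent of $r$. For $U\subset M$ open and $J\subset I$ an interval, call a section $s$ of $R$ over $U\times J$ \emph{level} if $\psi(s(x,r))$ is independent of $r$.

There is a level section near each point $(m,a)$. Indeed, if $s$ is any section on a neighbourhood $U\times J$ of this point, then
\[
\delta(x,r)=\psi(s(x,r))^{-1}\,\psi(s(x,a))
\]
lies in $t(G)$, and $\delta(m,a)=1$. Shrink $U$ and $J$ until $\delta$ takes values in $W$. By \eqref{eq:lift} the section $s\cdot(\ell\circ\delta)$ is then level.

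Since $I$ is compact, each $m$ has an open neighbourhood $U$ for which there are a subdivision $0=r_0<\dots<r_n=1$ and level sections on all the sets $U\times[r_{k-1},r_k]$. A level section stays level when multiplied by a map $U\to G$, so we can adjust each in turn to agree with its predecessor on $U\times\{r_{k-1}\}$. Hence $M$ has an open cover $\{U_i\}$ with level sections $s_i$ on $U_i\times I$.

Apply Lemma~\ref{lemma:compose} to $R\to M$ and
\[
c_i^\tau\bigl(s_i(x,r)g\bigr)=s_i\bigl(x,(1-\tau)r\bigr)g.
\]
These maps are equivariant, preserve $\psi$, and multiply the coordinate $r$ by $1-\tau$. So $C^1$ is a morphism $R\to R$ covering $(x,r)\mapsto(x,0)$. Its restriction over $M\times\{1\}$ is an isomorphism $f_1^*E\to f_0^*E$.
\end{proof}

\subsection{Universal bibundles}

Next we use Lemma~\ref{lemma:compose} to collapse the fibres of $E\to H$.

\begin{proposition}
\label{prop:morphisms}
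Let $E$ be a bibundle which is contractible over $H$, and let $P$ be a bibundle on a paracompact space $M$. Then there is a morphism $u\colon P\to E$, and every morphism $P\to E$ is homotopic to $u$ through morphisms.
\end{proposition}

\begin{proof}
Let $Y=P\times_H E=\{(p,e)\mid\psi(p)=\psi(e)\}$, with the diagonal action of $G$ and the projection $Y\to P\to M$. Choose sections $s_i$ of $P$ over an open cover $\{U_i\}$. A point of $Y$ over $U_i$ can be written uniquely as $(s_i(x),e)g$, where $x$, $e$ and $g$ depend continuously on the point. With $\kappa^\tau$ as in \eqref{eq:contraction}, put
\[
c_i^\tau\bigl((s_i(x),e)g\bigr)=\bigl(s_i(x),\kappa^\tau(e)\bigr)g.
\]
These maps $Y|_{U_i}\to Y|_{U_i}$ are equivariant and fix the $P$ coordinate. Moreover the value of $c_i^1$ depends only on the $P$ coordinate, because $\kappa^1(e)=\sigma\psi(s_i(x))$. The homotopy of Lemma~\ref{lemma:compose} therefore has the form
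\[
C^\tau(p,e)=\bigl(p,K^\tau(p,e)\bigr)\in Y,
\]
where $K^\tau$ is equivariant, $K^0(p,e)=e$, and $K^1(p,e)$ is independent of $e$.

Define $u(p)=K^1(p,\sigma\psi(p))$. This map is continuous and preserves $\psi$. Since $u(p)=K^1(p,e)$ for every $(p,e)\in Y$, we have $u(pg)=K^1(pg,eg)=u(p)g$, so $u$ is a morphism. If $v\colon P\to E$ is any morphism, then $p\mapsto K^\tau(p,v(p))$ is a homotopy through morphisms from $v$ to $u$.
\end{proof}

The classification theorem follows at once.

\begin{theorem}[{\cite[Theorem 3.11]{MurRobSte}}]
\label{thm:main}
Let $E\to B$ be an $(H,G)$ bibundle which is contractible over $H$. For every paracompact space $M$, the assignment $f\mapsto f^*E$ induces a bijection
\[
[M,B]_{H/t(G)}\longrightarrow\pi_0\bBibun_{(H,G)}(M).
\]
\end{theorem}

\begin{proof}
The map is well defined by Proposition~\ref{prop:homotopy}, and surjective by Proposition~\ref{prop:morphisms} and \eqref{eq:pullback}. If $f_0^*E\cong P\cong f_1^*E$, then $f_0$ and $f_1$ are covered by morphisms $P\to E$, and by Proposition~\ref{prop:morphisms} these are homotopic through morphisms. The induced homotopy from $f_0$ to $f_1$ is over $H/t(G)$, since at every time its composite with the type map of $E$ is the type map of $P$.
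\end{proof}

Now let $EG\to BG$ be a principal $G$ bundle with contractible total space, for example Milnor's \cite{Milnor}. Give $EG\times H$ the action $(e,h)g=(eg,ht(g))$ and the structure map $(e,h)\mapsto h$. A section $s$ of $EG$ over $U\subset BG$ gives an equivariant homeomorphism
\[
U\times H\times G\to EG|_U\times H,\qquad (b,h,g)\mapsto(s(b),h)g,
\]
so $EG\times H\to EG\times_G H$ is a bibundle. Contracting the first factor shows that it is contractible over $H$. Theorem~\ref{thm:main} and \eqref{eq:pullback} give the following.

\begin{corollary}[{\cite[Theorem 3.12]{MurRobSte}}]
\label{cor:borel}
For paracompact $M$ there is a bijection
\[
\pi_0\bBibun_{(H,G)}(M)\cong[M,EG\times_G H]_{H/t(G)}.
\]
It sends $P$ to the class of the map covered by $(\hat f,\psi)\colon P\to EG\times H$, where $\hat f\colon P\to EG$ is any equivariant map.
\end{corollary}

\begin{note}
In \eqref{eq:lift} the group $t(G)$ has the subspace topology, and this cannot simply be dropped. Let $t$ be the identity map from the discrete group $\mathbb R$ to the usual $\mathbb R$, with $\alpha$ trivial, so that $H/t(G)$ is a point. The maps $I\to EG\times_G H$ given by $x\mapsto[e,0]$ and $x\mapsto[e,x]$ are homotopic. The first pullback has a section on which $\psi=0$, while the second has none.
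\end{note}

\begin{note}
The map $\delta$ in Proposition~\ref{prop:homotopy} equals $1$ on $U\times\{a\}$, so $\ell$ is needed only on the path component of $1$ in $W\cap t(G)$. The theorem therefore holds for all crossed modules of finite-dimensional second countable Lie groups, even when $t(G)$ is not closed. In that case take $W$ to be a small flat chart for the foliation of $H$ by the cosets of $t(G)$. Then $W\cap t(G)$ is a countable union of plaques, the path component of $1$ is a single plaque, and the submersion $G\to t(G)$ has a section over it.
\end{note}

\subsection{Products and the classifying space}

For completeness we derive the multiplicative form of the theorem. The construction in this subsection is that of \cite{MurRobSte} (see also \cite{Jurco}), written directly on $EG\times H$.

Put $g^h=\alpha(h^{-1})(g)$. A bibundle has the left action $gp=p\,g^{\psi(p)}$. The product $P\otimes Q$ of bibundles on $M$ is the quotient of $P\times_M Q$ by $(pg,q)\sim(p,gq)$, with $G$ acting on the right of $Q$ and with structure map $\psi(p)\psi(q)$.

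As in \cite{MurRobSte}, choose $EG$ to be a topological group containing $G$ as a closed subgroup which acts by right translation. Suppose also, as is done there, that $\alpha$ extends to an action of $H$ on $EG$ by automorphisms with $\alpha(t(g))(e)=geg^{-1}$. (If this model is formed in compactly generated spaces, all our arguments can be read in that category without change.) Write $e^h=\alpha(h^{-1})(e)$, and make $E=EG\times H$ a topological group by
\[
(e,h)(e',h')=(e'e^{h'},hh').
\]
The map $(e,h)\mapsto(\alpha(h)(e^{-1}),h)$ identifies $E$ with the semi-direct product $EG\rtimes H$, which is denoted $E(H,G)$ in \cite{MurRobSte}. For $j(g)=(g,t(g))$ and $z=(e,h)$ we find
\begin{equation}
\label{eq:j}
z\,j(g)=(eg,ht(g))=zg,\qquad j(g)\,z=(eg^h,ht(g^h))=gz.
\end{equation}
So $j$ is a homomorphism, its image is normal, and its cosets are the $G$ orbits. Thus $B(H,G)=EG\times_G H$ is the quotient group $E/j(G)$.

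\begin{theorem}[{\cite[Theorem 3.15]{MurRobSte}}]
For paracompact $M$, pullback of $E$ is an isomorphism of groups
\[
[M,B(H,G)]_{H/t(G)}\cong\pi_0\bBibun_{(H,G)}(M),
\]
where maps are multiplied pointwise and bibundles are multiplied by $\otimes$.
\end{theorem}

\begin{proof}
The structure map of $E$ is a homomorphism, hence so is its type map, and pointwise multiplication makes the left side a group. By \eqref{eq:j} we have $(z_1g)z_2=z_1(gz_2)$ and $z_1(z_2g)=(z_1z_2)g$. Multiplication in $E$ therefore defines a morphism $f_1^*E\otimes f_2^*E\to E$ covering $f_1f_2$. By \eqref{eq:pullback}, the bijection of Corollary~\ref{cor:borel} preserves products.
\end{proof}

\section{Conclusion}

The proof of Theorem~\ref{thm:main} uses the local section \eqref{eq:lift} only in Proposition~\ref{prop:homotopy}, contractibility only in Proposition~\ref{prop:morphisms}, and paracompactness only in Lemma~\ref{lemma:compose}. It does not use the other standing assumption of \cite{MurRobSte}, that $H\to H/t(G)$ has local sections. Nor does it use the action $\alpha$ or the normality of $t(G)$. The theorem thus holds for any homomorphism $t\colon G\to H$ satisfying \eqref{eq:lift}, with $H/t(G)$ the space of cosets. For $H=1$ it is the classical classification of principal $G$ bundles on paracompact spaces \cite{Dold}, which is here a special case rather than an ingredient.

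\begin{thebibliography}{9}

\bibitem{AshCanJur}
P.~Aschieri, L.~Cantini and B.~Jur\v{c}o,
\emph{Nonabelian bundle gerbes, their differential geometry and gauge theory},
Comm. Math. Phys. \textbf{254} (2005), 367--400.

\bibitem{Breen}
L.~Breen,
\emph{Bitorseurs et cohomologie non ab\'elienne},
The Grothendieck Festschrift, Vol.~I, Progr. Math. \textbf{86}, Birkh\"auser, 1990, 401--476.

\bibitem{Dold}
A.~Dold,
\emph{Partitions of unity in the theory of fibrations},
Ann. of Math. (2) \textbf{78} (1963), 223--255.

\bibitem{Husemoller}
D.~Husemoller,
\emph{Fibre bundles}, third edition,
Graduate Texts in Mathematics \textbf{20}, Springer, 1994.

\bibitem{Jurco}
B.~Jur\v{c}o,
\emph{Crossed module bundle gerbes; classification, string group and differential geometry},
arXiv:math/0510078.

\bibitem{Milnor}
J.~Milnor,
\emph{Construction of universal bundles, II},
Ann. of Math. (2) \textbf{63} (1956), 430--436.

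\bibitem{MurRobSte}
M.~Murray, D.~M.~Roberts and D.~Stevenson,
\emph{On the existence of bibundles},
Proc. London Math. Soc. (3) \textbf{105} (2012), 1290--1314; arXiv:1102.4388. Numbering follows the arXiv version.

\bibitem{Noohi}
B.~Noohi,
\emph{Homotopy types of topological stacks},
Adv. Math. \textbf{230} (2012), 2014--2047; arXiv:0808.3799.

\bibitem{Warner}
G.~Warner,
\emph{Topics in topology and homotopy theory},
arXiv:2007.02467.

\end{thebibliography}

\end{document}
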